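\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{note}{Note}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\M}{\mathcal{M}^*}
\newcommand{\YR}{Y_{\RR}}
\newcommand{\aint}{{\textstyle\int}}
\newcommand{\Vd}{\mathrm{V}\delta}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\title{The Shadowing Principle, One Simplex at a Time}
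\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manin's Shadowing Principle turns bounded homomorphisms out of a minimal model into Lipschitz maps. Hansen extended it from simply connected targets to nilpotent targets and to lifts through principal fibrations. We give a short proof of both extensions, with no Postnikov towers and no obstruction cochains. Its one input from rational homotopy theory is that each homotopy group of the target is, up to a finite kernel, a cocompact lattice in its real counterpart. As an application, we show that nullhomotopic $L$-Lipschitz $n$-spheres in a compact $c$-step nilpotent space have fillings of volume $O(L^{3nc})$, as Hansen conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Gromov observed in \cite{Gro78} that the rational homotopy invariants of a map can be estimated from its Lipschitz constant, since they are computed by pulling back differential forms. He later asked how far such estimates govern the geometry of maps and homotopies \cite{Gro99}. A basic test case is the following.

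\begin{question}
How much volume is needed to contract a nullhomotopic $L$-Lipschitz map from $\Sph^n$ to a compact space $Y$?
\end{question}

Write $\Vd^n_Y(L)$ for the supremum, over such maps, of the infimal volume of a Lipschitz nullhomotopy. Following work of Chambers, Dotterrer, Manin and Weinberger \cite{CDMW,CMW}, Manin proved the following.

\begin{theorem}[{\cite[Theorem A(ii)]{Man}}]
If $Y$ is a simply connected finite complex, then $\Vd^n_Y(L)=O(L^{2n})$.
\end{theorem}

His tool is the \term{Shadowing Principle} \cite[Theorem 4.1]{Man}. Suppose that a homomorphism $\varphi$ from the minimal model of $Y$ to the forms on $X$ has size $L$ and is homotopic to the pullback by a map $f$. The principle says that $f$ is homotopic to an $O(L+1)$-Lipschitz map whose pullback is close to $\varphi$. Manin suggested that this should hold for nilpotent targets, at the cost of a more complicated induction. Hansen \cite{Han} carried this out. He proves a version for lifts through a principal $K(G,n)$ fibration, and applies it repeatedly along a principal refinement of the Postnikov tower.

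Both proofs follow a method of Guth \cite{Guth}. In each degree one integrates an algebraic homotopy to get a real cochain and rounds it. One then changes $f$ on cells of one dimension in order to control it on cells of the next, and builds a second-order algebraic homotopy to keep track of the change.

\subsection{Summary of Results}

We give a shorter proof of Hansen's two principles: for nilpotent targets (Theorem~\ref{thm:nilpotent}) and for lifts (Theorem~\ref{thm:lifts}). In the second we allow any nilpotent fiber.

Regard $\varphi$ as a map to the real realization $\YR$ of the minimal model. If $Y\to\YR$ were a weak equivalence, the usual proof of Whitehead's theorem would lift $\varphi$ to $Y$ one cell at a time. On a $k$-cell, that proof uses injectivity on $\pi_k$ and surjectivity on $\pi_{k+1}$. In fact $\pi_q(Y)\to\pi_q(\YR)$ is only injective and surjective \emph{up to bounded error}. We show that the same proof then gives a lift up to bounded error, and this is the Shadowing Principle. Each simplex is treated once, relative to its boundary. Torsion and the fundamental group need no separate argument.

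The idea of standardizing a map skeleton by skeleton, and of rounding, comes from \cite{CDMW,Guth,Man}. Our key step, Lemma~\ref{lem:cell}, is a bounded form of the homotopy extension and lifting property \cite[\S10.3]{May}. The recursion in Lemma~\ref{lem:straight} is the standard one of \cite{GM} and \cite[\S3]{Man}, run with a fixed chain homotopy in the spirit of \cite{Get}.

The proof also shortens the application to volumes and improves the bounds, as shown in Table~\ref{tab}. In particular, $\Vd^n_Y(L)=O(L^{3nc})$ for $c$-step nilpotent $Y$, which is \cite[Conjecture 1.4]{Han}. We do not revisit Hansen's results on coformal spaces.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c}
\textbf{Type of space} & \textit{Simple} ($c=1$) & \textit{$c$-step nilpotent}\\ \hline\hline
\cite[\S4]{Han} & $2n+1$ & $(4c-1)n$\\ \hline
Corollary~\ref{cor:volume} & $2n+1-1/n$ & $(3c-1)n+1-(3c-2)/n$
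\end{tabular}
\medskip
\caption{Exponents in upper bounds on $\Vd^n_Y(L)$, for $n\ge2$.}\label{tab}
\end{table}

\subsection{Structure of Paper}

Section~\ref{sec:background} fixes conventions, states the results we quote, and proves one algebraic lemma. Section~\ref{sec:shadows} proves the two principles. Section~\ref{sec:volumes} gives the application to volumes.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Maps, Forms, and Bounds}

Domains are compact polyhedra. Targets are connected Riemannian manifolds, possibly with boundary, or connected simplicial complexes. Complexes carry the standard simplexwise metric, and $\Omega^*$ denotes real forms with the sup norm.

Sections~\ref{sec:background} and~\ref{sec:shadows} are valid under either of the two usual conventions. In the first, maps and forms are smooth on each simplex of some linear subdivision of the domain; if the target is a complex, each such simplex maps into a simplex. In the second, maps are Lipschitz and forms are flat \cite[\S2]{BM}. In both, a continuous map can be approximated by one of the given class, relative to a subpolyhedron where it is already of that class. Forms can be glued, pulled back by PL maps, and integrated along $I=[0,1]$. Integration on $Z\times I$ satisfies
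\begin{equation}\label{eq:ftc}
d\aint_0^t\gamma+\aint_0^t d\gamma=\gamma-\gamma|_{t=0}.
\end{equation}

A family of maps $Z\to Y$ is \term{bounded} if the Lipschitz constants are uniformly bounded and the images lie in one compact set. We usually leave families implicit. Thus ``if $x$ is bounded, then there is a bounded $y$'' means that, as $x$ ranges over a bounded family, $y$ can be chosen in a bounded family. We use the following standard fact.

\begin{lemma}\label{lem:finite}
A bounded family of maps $Z\to Y$ is homotopic to a finite family, through a bounded family of homotopies.
\end{lemma}

For complexes, this is quantitative simplicial approximation \cite[Proposition 2.1]{CDMW} on a single subdivision of $Z$. For manifolds, take a finite net by the Arzel\`a--Ascoli theorem and join nearby maps by geodesics, in a metric that is a product near the boundary.

\subsection{Sullivan Models and Realization}\label{ssec:models}

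A space is \term{nilpotent} if $\pi_1$ is nilpotent and acts nilpotently on each higher homotopy group. Let $Y$ be nilpotent with finitely generated homotopy groups. Finite generation is automatic if $Y$ is compact \cite[\S II.2]{HMR}. Fix a minimal model
\[
m_Y\colon\M_Y=\wedge V\to\Omega^*(Y),\qquad V=\textstyle\bigoplus_{q\ge1}V_q,
\]
and norms on the finite-dimensional spaces $V_q$. Choose a basis of \term{generators}, ordered by degree, so that each $dv$ is a linear combination of products of two or more earlier generators.

A \term{formal map} $\varphi\colon Z\to\YR$ is a homomorphism of differential graded algebras $\M_Y\to\Omega^*(Z)$. Here $\YR$ stands for Sullivan's realization of the model, but we use it only as notation. It has a single point, since $V_0=0$. A genuine map $f\colon Z\to Y$ gives the formal map $\rho f=f^*m_Y$. The \term{dilatation} of a formal map is
\[
\Dil(\varphi)=\max_q\|\varphi|_{V_q}\|_{op}^{1/q}.
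\]
A family of formal maps on $Z$ is \term{bounded} if the dilatations are. Only finitely many generators matter, since those of degree above $\dim Z$ go to zero. Clearly $\rho$ preserves boundedness.

A \term{homotopy} of formal maps is a formal map $\Phi$ on $Z\times I$. It is \term{constant on} $W\subseteq Z$, or \term{rel} $W$, if its restriction to $W\times I$ is pulled back from $W$. It is \term{algebraic} if it is polynomial in $t$, that is, if it takes values in $\Omega^*(Z)\otimes\RR\langle t,dt\rangle$. We write $\Dil_\tau(\Phi)$ for its dilatation when $I$ is given length $\tau$.

The elementary constructions of homotopy theory only glue maps and precompose them with fixed maps between compact polyhedra, which can be taken to be PL. \emph{Hence they apply to both $T=Y$ and $T=\YR$, commute with $\rho$, and preserve boundedness.} We use concatenation, homotopy extension, the groups $\pi_q(T)$, and the following action.

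Let $Q$ be a $q$-ball with $q\ge1$, let $g\colon Q\to T$, and fix a path from the basepoint to $g(x)$ for some $x\in\partial Q$. Attaching a based $q$-sphere $a$ to $g$ along this path gives a map $a\cdot g$ with the same boundary values. In this way $\pi_q(T)$ acts freely and transitively on the homotopy classes rel $\partial Q$ of maps with those boundary values. The element that carries $g$ to $g'$ is represented by the sphere $g'\cup g$, based using the same path.

Put $\omega=dt_1\wedge\dots\wedge dt_q$ on $I^q$. For $\lambda\in V_q^*$, let $\lambda\omega$ be the formal map that sends $v\in V_q$ to $\lambda(v)\omega$ and all other generators to zero. It vanishes on $\partial I^q$, so it represents an element of $\pi_q(\YR)$.

\begin{theorem}[Sullivan \cite{Sul}; see also \cite{BG,FHT}]\label{thm:sullivan}
For every $q\ge1$, the map $\lambda\mapsto[\lambda\omega]$ is a bijection $V_q^*\to\pi_q(\YR)$ which makes $\pi_q(\YR)$ a Lie group. The homomorphism $\rho\colon\pi_q(Y)\to\pi_q(\YR)$ has finite kernel, and its image is discrete and cocompact.
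\end{theorem}

Indeed, for $q\ge2$ the homomorphism $\rho$ is $\pi_q(Y)\to\pi_q(Y)\otimes\RR$. For $q=1$ it is the real Malcev completion, and the bijection is the exponential map. The usual statements for rational polynomial forms pass to our forms by extension of scalars and invariance under quasi-isomorphism.

\subsection{Straightening Formal Maps}

\begin{lemma}\label{lem:straight}\leavevmode
\begin{enumerate}
\item[(a)] Let $\varphi\colon Z\times I\to\YR$ be a homotopy that is constant on $W$. Then $\varphi$ is homotopic rel $(Z\times\partial I)\cup(W\times I)$ to an algebraic homotopy $\psi$. If $\varphi$ vanishes on $Z\times\partial I$, then each $\psi(v)$ is a multiple of $dt$.
\item[(b)] A formal map $\varphi$ on $I^q$ that vanishes on $\partial I^q$ is homotopic rel $\partial I^q$ to some $\psi=\lambda\omega$.
\end{enumerate}
In both cases, if $\varphi$ is bounded, then so is the homotopy to $\psi$. In \textup{(a)}, the bound depends on $Z$ only through its dimension.
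\end{lemma}

\begin{proof}
For (a), define operators on $\Omega^*(Z\times I)$ by
\[
h\gamma=\aint_0^t\gamma-t\aint_0^1\gamma,\qquad
P\gamma=(1-t)\gamma|_{t=0}+t\gamma|_{t=1}+dt\wedge\aint_0^1\gamma.
\]
By \eqref{eq:ftc}, $dh+hd=1-P$. For (b), let $h_i$ and $P_i$ be these operators in the $i$th variable, and use instead $h=\sum_iP_1\cdots P_{i-1}h_i$ and $P=P_1\cdots P_q$. The same identity holds by telescoping. If $\gamma$ vanishes on $\partial I^q$, then so does $h\gamma$, and $P\gamma=(\int_{I^q}\gamma)\,\omega$.

In either case, define a homotopy $\Psi$ starting at $\varphi$, with parameter $s$, one generator at a time. With integrals taken in $s$, put
\begin{equation}\label{eq:recursion}
\gamma_v=\varphi(v)+\aint_0^1\Psi(dv),\qquad
\Psi(v)=\varphi(v)+\aint_0^s\Psi(dv)-d(s\,h\gamma_v).
\end{equation}
Let $\psi=\Psi|_{s=1}$. By \eqref{eq:ftc}, $d\Psi(v)=\Psi(dv)$ and $d\gamma_v=\psi(dv)$. Therefore
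\[
\psi(v)=\gamma_v-dh\gamma_v=P\gamma_v+h\psi(dv).
\]

Each claim now follows by induction on $v$. On the set to be kept fixed, $\gamma_v=\varphi(v)$ and $h\gamma_v=0$, so $\Psi$ is constant there. In (a), $\psi(v)$ is polynomial in $t$, because $P\gamma_v$ is polynomial and $h$ preserves polynomials. If $\varphi$ vanishes on $Z\times\partial I$ or on $\partial I^q$, then $P\gamma_v$ is a multiple of $dt$ or of $\omega$, respectively. In that case $\psi(dv)=0$, since $dv$ is decomposable and these forms square to zero. Finally, $h$ and $P$ are bounded in the sup norm independently of $Z$. This bounds $\gamma_v$, $h\gamma_v$, $\psi(v)$ and $dh\gamma_v=\gamma_v-\psi(v)$, and hence $\Psi(v)$.
\end{proof}

\section{The Shadowing Principles}\label{sec:shadows}

We treat spheres, then a single simplex, then a whole complex. Until \S\ref{ssec:lifts}, the space $Y$ is as in \S\ref{ssec:models}.

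\subsection{Spheres and Simplices}

Call a homotopy class bounded if it has a bounded representative.

\begin{lemma}\label{lem:spheres}\leavevmode
\begin{enumerate}
\item A bounded nullhomotopic map $\Sph^q\to T$, where $q\ge0$ and $T$ is $Y$ or $\YR$, has a bounded extension to the ball.
\item If $\alpha\in\pi_q(Y)$ and $\rho(\alpha)$ is bounded, then $\alpha$ is bounded.
\item For every $\beta\in\pi_q(\YR)$ there is $\alpha\in\pi_q(Y)$ such that $\rho(\alpha)\beta$ is bounded, uniformly in $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) with $T=Y$, apply Lemma~\ref{lem:finite} and fix an extension of each of the finitely many resulting maps. For $T=\YR$, the case $q=0$ is trivial. If $q\ge1$, Lemma~\ref{lem:straight}(b) gives a bounded homotopy to some $\lambda\omega$, and $\lambda=0$ by Theorem~\ref{thm:sullivan}.

Lemma~\ref{lem:straight}(b) also shows that a family in $\pi_q(\YR)=V_q^*$ is bounded exactly when it is relatively compact. By Theorem~\ref{thm:sullivan}, the preimage of such a family under $\rho$ is finite, which gives (2). Cocompactness gives (3).
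\end{proof}

\begin{definition}
A \term{pair} $(f,\Phi)$ on $Z$ consists of a map $f\colon Z\to Y$ and a homotopy $\Phi\colon Z\times I\to\YR$ starting at $\rho f$. Its \term{end} is the formal map $\Phi|_{t=1}$. A pair is bounded if $f$ and $\Phi$ are. A \term{deformation} of pairs on $Z$ is a pair on $Z\times I$ whose end is a constant homotopy. It is \term{rel} $W$ if it is constant on $W\subseteq Z$.
\end{definition}

Given a pair on $Z$, any deformation of its restriction to $W$ extends to $Z$. To see this, first extend the homotopy of $f$, in any way we like. The homotopy of $\Phi$ is then prescribed on $(Z\times\partial I)\cup(W\times I)$, and extends to $Z\times I$. In particular, every homotopy of $f$ rel $W$ is part of a deformation rel $W$.

\begin{lemma}\label{lem:cell}
Let $(f,\Phi)$ be a pair on $\Delta=\Delta^k$ whose end and whose restriction to $\partial\Delta$ are bounded. Then it deforms rel $\partial\Delta$ to a bounded pair.
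\end{lemma}

\begin{proof}
Put $Q=\Delta\times I$ and $J=(\partial\Delta\times I)\cup(\Delta\times\{1\})$. By hypothesis $\Phi|_J$ is bounded, and deformations rel $\partial\Delta$ do not change it. If $k=0$, first deform the pair so that $f$ is the basepoint. For any $k$, choose a vertex $x$ of $\Delta$ and a bounded path in $Y$ from the basepoint to $f(x)$. All actions below use this path or its image under $\rho$.

\emph{Step 1: bounding $f$.} We may assume $k\ge1$. By Lemma~\ref{lem:spheres}(1), $f|_{\partial\Delta}$ has a bounded extension $g$. Then $f\simeq\alpha\cdot g$ rel $\partial\Delta$, where $\alpha=[f\cup g]\in\pi_k(Y)$. The map $\Phi$ provides a homotopy rel $\partial\Delta$ between the disks $\rho f$ and $\Phi|_J$. So $\rho(\alpha)$ is represented by the bounded sphere $\Phi|_J\cup\rho g$. By Lemma~\ref{lem:spheres}(2), $\alpha$ has a bounded representative $a$. Deform the pair so that $f$ becomes the bounded map $a\cdot g$.

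\emph{Step 2: bounding $\Phi$.} Now $\Phi$ is bounded on all of $\partial Q$. By Lemma~\ref{lem:spheres}(1), $\Phi|_{\partial Q}$ has a bounded extension $\Phi'$. Then $\Phi\simeq\beta\cdot\Phi'$ rel $\partial Q$ for some $\beta\in\pi_{k+1}(\YR)$. By Lemma~\ref{lem:spheres}(3), choose $\alpha'\in\pi_{k+1}(Y)$ such that $\rho(\alpha')\beta$ has a bounded representative $a'$.

Let $H\colon\Delta\times I\to Y$ be the result of acting by $\alpha'$ on the constant homotopy of $f$. Deform the pair by moving $f$ backwards along $H$. This returns $f$ to itself. Up to homotopy rel $\partial Q$, it replaces $\Phi$ by the concatenation of $\rho H$ with $\Phi$, which is
\[
\rho(\alpha')\cdot\Phi\simeq(\rho(\alpha')\beta)\cdot\Phi'\simeq a'\cdot\Phi'.
\]
A homotopy of $\Phi$ rel $\partial Q$ is itself a deformation rel $\partial\Delta$. So we reach the bounded pair $(f,a'\cdot\Phi')$.
\end{proof}

\subsection{Nilpotent Targets}

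\begin{proposition}\label{prop:skeleta}
Let $X$ be a finite simplicial complex of dimension at most $N$, with a subcomplex $A$. Let $(f,\Phi)$ be a pair on $X$ whose end and whose restriction to $A$ are bounded on each simplex. Then it deforms rel $A$ to a pair that is bounded on each simplex. The new bound depends on $N$ and on the given bounds, but not otherwise on $X$.
\end{proposition}

\begin{proof}
Suppose the pair is bounded on each simplex of $A\cup X^{(k-1)}$. Apply Lemma~\ref{lem:cell} to each $k$-simplex not in $A$. These deformations are constant on boundaries, so they form a deformation on $A\cup X^{(k)}$ rel $A\cup X^{(k-1)}$. Extend it to $X$. The new bound on $A\cup X^{(k)}$ depends only on $k$ and the previous bounds. Do this for $k=0,\dots,N$.
\end{proof}

\begin{theorem}[Shadowing for Nilpotent Targets; {\cite[\S3.2]{Han}}]\label{thm:nilpotent}
Let $Y$ be a compact nilpotent space, let $(X,A)$ be a finite simplicial pair of dimension at most $N$, and let $L>0$. Suppose that $f\colon X\to Y$ and $\varphi\colon\M_Y\to\Omega^*(X)$ satisfy:
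\begin{enumerate}
\item $f^*m_Y$ and $\varphi$ agree on $A$ and are homotopic rel $A$;
\item $f|_A$ is $L$-Lipschitz;
\item $\Dil(\varphi)\le L$.
\end{enumerate}
Then $f$ is homotopic rel $A$ to a $C(L+1)$-Lipschitz map $\tilde f$. Moreover, there is a homotopy
\[
\tilde\Phi\colon\M_Y\to\Omega^*(X)\otimes\RR\langle t,dt\rangle
\]
from $\tilde f^*m_Y$ to $\varphi$, constant on $A$, with $\Dil_{1/L}(\tilde\Phi)\le C(L+1)$. The constant $C$ depends only on $N$, $Y$, $m_Y$ and the norms on $V$.
\end{theorem}

\begin{proof}
Let $\ell=\lfloor L\rfloor+1$. Subdivide $X$ edgewise at scale $1/\ell$ \cite{EG}, and multiply its metric by $\ell$. Every simplex is now linearly bi-Lipschitz to the standard one, with constant depending only on $N$. In this metric $f|_A$ is $1$-Lipschitz and $\Dil(\varphi)\le1$.

The homotopy $\Phi$ in (1) gives a pair $(f,\Phi)$ with end $\varphi$. This pair is bounded on the simplices of $A$, since $\Phi$ is constant there. Proposition~\ref{prop:skeleta} deforms it rel $A$ to a pair $(\tilde f,\tilde\Phi)$ that is uniformly bounded on simplices. By Lemma~\ref{lem:straight}(a), we may take $\tilde\Phi$ to be algebraic.

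Now divide the metric of $X\times I$ by $\ell$. Then $\tilde f$ is $C\ell$-Lipschitz and $\Dil_{1/\ell}(\tilde\Phi)\le C\ell$. Stretching the interval from length $1/\ell$ to length $1/L$ does not increase the norm of any form.
\end{proof}

\subsection{Lifts}\label{ssec:lifts}

Let $p\colon Y\to B$ be a fibration whose fiber $F=p^{-1}(b_0)$ is nilpotent with finitely generated homotopy groups. As in \cite[\S3.1]{Han}, we take $p$ to be locally trivial. The trivializations are to be smooth or, under the Lipschitz convention, bi-Lipschitz on compact sets; the latter includes PL bundles. Neither $Y$ nor $B$ need be nilpotent or compact.

Fix a minimal model $m_B\colon\M_B\to\Omega^*(B)$ and a minimal relative model
\[
m_Y\colon\M_B\otimes\wedge V\to\Omega^*(Y)
\]
extending $p^*m_B$. We assume that it induces a minimal model $\wedge V\to\Omega^*(F)$. This holds whenever $\pi_1(B)$ acts nilpotently on the rational cohomology of $F$ \cite[Theorem 5.1]{FHT}. In particular, it holds for a principal $K(G,n)$ fibration with $G$ finitely generated abelian, where $V=V_n=\Hom(G,\RR)$. Each $dv$ is now a polynomial in earlier generators with coefficients in $\M_B$.

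A \term{formal lift} of $b\colon Z\to B$ is a homomorphism $\M_B\otimes\wedge V\to\Omega^*(Z)$ equal to $b^*m_B$ on $\M_B$. As its values on $\M_B$ are prescribed, we measure its dilatation on $V$ alone. Define pairs \term{over} $b$ and their deformations as before, using lifts and formal lifts, with $b$ fixed throughout. Over the constant map $b_0$, these are exactly the pairs and deformations for the target $F$.

\begin{lemma}\label{lem:hlp}
Let $b\colon Z\times I\to B$, and put $Z'=(Z\times\{0\})\cup(W\times I)$ for a subpolyhedron $W\subseteq Z$. Every lift, formal lift, or pair over $b|_{Z'}$ extends to one over $b$. For a pair, any extension of the end may be prescribed. If $b$ and the given data are bounded, then so is the extension.
\end{lemma}

\begin{proof}
For lifts, use the textbook proof. Subdivide $Z$ and $I$ so that $b$ sends each prism $\sigma\times[t_i,t_{i+1}]$ into a trivializing chart. Extend the fiber coordinate over one prism at a time, by a PL retraction onto its bottom and sides. For a bounded family of maps $b$, one subdivision and finitely many charts suffice.

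For formal lifts, fix a PL strong deformation retraction of $Z\times I$ onto $Z'$, ending at $r$. Integration along it gives a bounded operator $h$ with $dh+hd=1-r^*$, whose values vanish on $Z'$. Extend $\varphi$ one generator at a time by
\[
\varphi(v)=r^*\bigl(\varphi(v)|_{Z'}\bigr)+h\varphi(dv).
\]

For a pair, first extend $f$, and also the end unless it is prescribed. Then extend $\Phi$ by the formal case, with $(Z,W)$ replaced by $\bigl(Z\times I,(Z\times\partial I)\cup(W\times I)\bigr)$.
\end{proof}

\begin{lemma}\label{lem:fibercell}
Lemma~\ref{lem:cell} holds for pairs over a bounded map $b\colon\Delta\to B$.
\end{lemma}

\begin{proof}
We slide the pair into $F$, deform it there, and slide it back. Call the end of a pair, together with its restriction over $\partial\Delta$, its \emph{frame}. Let $u$ be the given pair, whose frame is bounded. Choose a bounded homotopy $\hat b\colon\Delta\times I\to B$ from $b$ to the constant map $b_0$.

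By Lemma~\ref{lem:hlp}, extend the frame of $u$ boundedly over $\hat b$, first over $\partial\Delta\times I$ and then on the end. Extend $u$ to a pair $U$ over $\hat b$ with this frame. Its restriction $U_1$ to $\Delta\times\{1\}$ is a pair for $F$ with bounded frame. By Lemma~\ref{lem:cell}, $U_1$ deforms rel $\partial\Delta$ to a bounded pair $U_1'$. Apply Lemma~\ref{lem:hlp} in the opposite direction to extend $U_1'$ to a bounded pair $U'$ over $\hat b$, with the same frame as $U$.

The pairs $U$ and $U'$ and the deformation from $U_1$ to $U_1'$ cover three sides of $\Delta\times I^2$. Extend them over $\Delta\times I^2$ by Lemma~\ref{lem:hlp}, keeping $\hat b$ and the frame constant in the new variable. The fourth side is a deformation over $b$, rel $\partial\Delta$, from $u$ to the bounded pair $U_0'$.
\end{proof}

\begin{theorem}[Shadowing for Lifts; cf.\ {\cite[\S3.2]{Han}}]\label{thm:lifts}
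Let $p$ be as above, let $(X,A)$ be a finite simplicial pair of dimension at most $N$, and let $L>0$. Let $f\colon X\to Y$, and suppose that $f|_A$ and $\bar f=p\circ f$ are $L$-Lipschitz. Let $\varphi$ be a formal lift of $\bar f$ with $\Dil(\varphi)\le L$. Suppose that $f^*m_Y\simeq\varphi$ by a homotopy that is constant on $A$ and on $\M_B$.

Then $f$ is homotopic rel $A$, through lifts of $\bar f$, to a $C(L+1)$-Lipschitz map $\tilde f$. Moreover, $\tilde f^*m_Y\simeq\varphi$ by an algebraic homotopy $\tilde\Phi$, constant on $A$ and on $\M_B$, with $\Dil_{1/L}(\tilde\Phi)\le C(L+1)$. If $Y$ is compact, $C$ depends only on $N$, $p$, the models and the norms. In general it also depends on compact sets containing $f(A)$ and $\bar f(X)$.
\end{theorem}

\begin{proof}
Subdivide and rescale as in Theorem~\ref{thm:nilpotent}, so that $\bar f$ is also bounded on each simplex. Run the induction of Proposition~\ref{prop:skeleta} with pairs over $\bar f$, using Lemma~\ref{lem:fibercell} on each simplex and Lemma~\ref{lem:hlp} to extend deformations.

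To make the resulting homotopy algebraic, apply the recursion \eqref{eq:recursion} to the generators of $V$, keeping $\M_B$ fixed. The only new terms are the pullbacks under $\bar f$ of the finitely many relevant coefficients of the $dv$. These are bounded and independent of $s$ and $t$, so the proof of the algebraicity and the bounds in Lemma~\ref{lem:straight}(a) is unchanged. Rescale as before.
\end{proof}

\section{Upper Bounds on Volumes of Nullhomotopies}\label{sec:volumes}

In this section we use Lipschitz maps and flat forms. Let $Y$ be a compact nilpotent space that is \term{$c$-step through degree $n$}. This means that $\pi_1(Y)$, and its action on $\pi_k(Y)$ for $2\le k\le n$, have nilpotency class at most $c$. Put
\[
e=\max\Bigl\{c,\ 3c-1-\frac{3c-2}{n}\Bigr\}.
\]

\begin{theorem}\label{thm:null}
Let $X$ be a finite complex of dimension $n\ge1$. For $L\ge1$, every nullhomotopic $L$-Lipschitz map $X\to Y$ has a $C(X,Y)L^e$-Lipschitz nullhomotopy.
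\end{theorem}

Such a nullhomotopy has volume $O(L^{(n+1)e})$. The exponent $(n+1)e$ equals $2c$ for $n=1$, and $(3c-1)n+1-(3c-2)/n$ for $n\ge2$.

\begin{corollary}\label{cor:volume}
We have $\Vd^n_Y(L)=O(L^{(n+1)e})$, and in particular $\Vd^n_Y(L)=O(L^{3nc})$.
\end{corollary}

\begin{note}
For simply connected $X$, \cite[\S4]{Han} asserts a nullhomotopy through $O(L^{4c-1})$-Lipschitz maps whose tracks have bounded length. Theorem~\ref{thm:null} improves the first bound, but the second cannot hold in general. Consider $f\colon\Sph^2\to\RR/\ZZ$ given by $f(x)=Lx_1$. Any nullhomotopy lifts to $\RR$ and must bring together two points at distance $2L$, so some track has length at least $L$.
\end{note}

\subsection{Filtrations and Weights}

As in \cite[\S4]{Han}, we assign weights to generators and bound them using $d^2=0$. The estimate in degree $2$ below is the dual of one found there.

Put $E_k=V_k^*$. The part of $d$ of word length $j\ge2$ is dual to a graded symmetric bracket
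\[
E_{k_1}\times\dots\times E_{k_j}\to E_k,\qquad k_1+\dots+k_j=k+1.
\]
The equation $d^2=0$ becomes the Jacobi identity $\sum_S\pm[[x_S],x_{S^c}]=0$, summed over proper subsets $S$ of the arguments with $|S|\ge2$. The binary bracket with $E_1$ is the infinitesimal action of $\pi_1(Y)$ \cite{Sul,FHT}. Hence $(\ad E_1)^cE_k=0$ for $k\le n$.

Let $\Gamma^m$ be the span of the iterated brackets that use at least $m$ bracket operations; thus $\Gamma^0$ is everything. For $m\ge1$, it is spanned by brackets of elements of $\Gamma^{m_1},\dots,\Gamma^{m_j}$ with $\sum m_i=m-1$.

\begin{lemma}\label{lem:depth}
Put $\mu=3c-2$. Then $\Gamma^cE_1=0$, and $\Gamma^{\mu(k-1)+1}E_k=0$ for $2\le k\le n$.
\end{lemma}

\begin{proof}
On the Lie algebra $E_1$, the filtration is the lower central series. For $k\ge2$ we show, by induction on $k$, that
\begin{equation}\label{eq:step}
\Gamma^mE_k=[E_1,\Gamma^{m-1}E_k]\qquad\text{whenever } m\ge\mu(k-2)+2c.
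\end{equation}
Applying this $c$ times, starting at $m=\mu(k-1)+1$, proves the lemma in degree $k$.

Let $k=2$. The brackets to consider are $[x,y]$ and $[x,y,z]$ with $x\in\Gamma^aE_1$. If $a\ge1$, we may take $x=[x_1,x_2]$, where the filtration indices of $x_1$ and $x_2$ sum to $a-1$. The Jacobi identity rewrites $[x,y]$ in terms of brackets $[x_i,\cdot]$. It rewrites $[x,y,z]$ in terms of brackets $[x_i,\cdot,\cdot]$ and binary brackets. By induction on $a$, first for binary and then for ternary brackets,
\[
\Gamma^mE_2=[E_1,\Gamma^{m-1}E_2]+\sum_{i+j=m-1}[E_1,\Gamma^iE_1,\Gamma^jE_1].
\]
The last sum vanishes for $m\ge2c$.

Let $k\ge3$. Consider first a bracket with $j\ge3$ arguments, $r$ of which have degree $1$. All its arguments have degree less than $k$. By induction, it can be nonzero only if
\[
m-1\le\mu(k+1-j)+r(c-1)\le\mu(k-2)+2(c-1).
\]
The second inequality holds for $j=3$ because then $r\le2$, and for $j\ge4$ because $(j-2)(c-1)\le(j-3)\mu$. So these brackets vanish in the range of \eqref{eq:step}.

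Now consider a binary bracket $[x,y]$ with $x=[x_1,\dots,x_j]$. Apply the Jacobi identity to $x_1,\dots,x_j,y$. It rewrites $[x,y]$ in terms of brackets with three or more arguments, which vanish, and brackets $[x_i,\cdot]$, whose first argument has a smaller filtration index than $x$. Repeating this leaves only brackets in $[E_a,\Gamma^{m-1}E_b]$ with $a+b=k+1$. If $a\ge2$, then $b<k$ and $\Gamma^{m-1}E_b=0$ by induction. The case $a=1$ is the right side of \eqref{eq:step}.
\end{proof}

In degrees at most $n$, choose generators dual to a basis adapted to the filtration. If $v$ is dual to a basis vector in $\Gamma^m\setminus\Gamma^{m+1}$, define its \term{weight} to be $\wt(v)=|v|+m$. Order the generators by degree and then by weight. If $v_1\cdots v_j$ occurs in $dv$, then $m\ge1+\sum m_i$, where $m_i$ is the filtration index of $v_i$. Hence each $v_i$ precedes $v$, and
\begin{equation}\label{eq:weights}
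\textstyle\sum_i\wt(v_i)\le\wt(v)\le e|v|.
\end{equation}
For the second inequality, Lemma~\ref{lem:depth} gives $\wt(v)\le c$ in degree $1$, and $\wt(v)\le(3c-1)k-(3c-2)$ in degree $k\ge2$.

\subsection{Bounds on Nilpotent Spaces}

We use the coisoperimetric inequality: every exact form $\gamma$ on $X$ has a primitive of norm at most $C(X)\|\gamma\|$; see \cite[Lemma 2.2]{Man} and \cite[\S2]{BM}. The next lemma follows the construction in \cite[\S5]{Man}.

\begin{lemma}\label{lem:formalnull}
If $f\colon X\to Y$ is nullhomotopic and $L$-Lipschitz with $L\ge1$, then $\varphi=\rho f$ has a formal nullhomotopy $\Psi$ with $\Dil(\Psi)\le CL^e$.
\end{lemma}

\begin{proof}
Send generators of degree above $n$ to zero. For the others, we arrange inductively that $\|\Psi(v)\|\le CL^{\wt(v)}$, which suffices by \eqref{eq:weights}. Suppose that $\Psi$ is defined on the subalgebra $\mathcal M'$ generated by the predecessors of $v$. Put $\gamma=\varphi(v)+\int_0^1\Psi(dv)$. By \eqref{eq:weights}, $\Psi(dv)$ and $\gamma$ have norm $O(L^{\wt(v)})$. If $\gamma$ is exact, choose a primitive $\eta$ of norm $O(L^{\wt(v)})$ and set
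\[
\Psi(v)=\varphi(v)+\aint_0^t\Psi(dv)-d(t\eta).
\]

To see that $\gamma$ is exact, let $\Xi$ be any formal nullhomotopy of $\varphi$. On $\mathcal M'$, let $\Lambda$ be the reverse of $\Xi$ followed by $\Psi$. By \eqref{eq:ftc},
\[
\aint_0^1\Lambda(dv)=\gamma+d\aint_0^1\Xi(v).
\]
Now $\Lambda$ vanishes on $X\times\partial I$. By Lemma~\ref{lem:straight}(a), applied to $\mathcal M'$, it is homotopic rel $X\times\partial I$ to a map sending generators to multiples of $dt$. That map kills the decomposable cocycle $dv$. Hence $\Lambda(dv)=d\xi$ for a form $\xi$ vanishing on $X\times\partial I$, and $\int_0^1\Lambda(dv)=-d\int_0^1\xi$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Take $\Psi$ from Lemma~\ref{lem:formalnull}. The pair $(f,\Psi)$ has end $0$. Apply Proposition~\ref{prop:skeleta} with $A=\varnothing$, without subdividing $X$. It deforms $(f,\Psi)$ to a pair $(g,\Theta)$ that is bounded independently of $L$.

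This deformation includes a homotopy $H$ from $f$ to $g$. Its formal part shows that $\rho H$ is homotopic rel $X\times\partial I$ to $\Psi$ followed by the reverse of $\Theta$. That concatenation has dilatation $O(L^e)$. Theorem~\ref{thm:nilpotent}, applied to $H$ on $(X\times I,X\times\partial I)$, gives an $O(L^e)$-Lipschitz homotopy from $f$ to $g$. Finally, $g$ is bounded and nullhomotopic, so Lemma~\ref{lem:finite} gives it a nullhomotopy that is bounded independently of $L$.
\end{proof}

\end{document}
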